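\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=30mm,vmargin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\newcommand{\Mod}{\operatorname{Mod}(S)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Ergodicity for small nonzero Euler number]{A short proof of
mapping class group ergodicity for small nonzero Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mapping class group, character variety, Goldman measure,
branched hyperbolic structure, Weil--Petersson metric}

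\begin{document}
\begin{abstract}
Wan proved that the mapping class group of a closed surface of genus
$g\ge3$ is ergodic on the components of the $\mathrm{PSL}_2(\mathbb R)$
character variety with Euler number $0<|e|\le g-1$. We give a short
proof from the same starting point, the theorems of Lin and of March\'e
and Wolff. It consists of a volume estimate, which comes from the
Schwarz lemma, and one integration by parts on the open moduli space.
We also show that every representation in these components has simple
closed curves of arbitrarily small translation length.
\end{abstract}
\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\ge3$, and let
$G=\mathrm{PSL}_2(\mathbb R)$ act on the hyperbolic plane $\mathbb H^2$.
A representation $\rho:\pi_1(S)\to G$ has an Euler number $e$, with
$|e|\le2g-2$, and this integer distinguishes the components of the
space of representations \cite{Goldman1988}. We denote by $\mathcal X_e$
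the set of $G$-conjugacy classes, or \emph{characters}, of
non-elementary representations with Euler number $e$. When $e\ne0$
there are no elementary ones to discard. The space $\mathcal X_e$ is a
manifold of dimension $6g-6$. It carries Goldman's symplectic form
$\omega_G$ \cite{Goldman1984}, and the associated volume $\mu_e$ is
preserved by the mapping class group $\Mod$.

\begin{conjecture}[{Goldman \cite[Conjecture~3.1]{Goldman2006}}]
If $|e|<2g-2$, then $\Mod$ is ergodic on $(\mathcal X_e,\mu_e)$.
\end{conjecture}

Let $\mathscr S$ be the set of isotopy classes of essential simple
closed curves, separating or not. For $c\in\mathscr S$ let
$\ell_\rho(c)$ be the translation length of $\rho(c)$, which is positive
exactly when $\rho(c)$ is hyperbolic. Consider the invariant Borel set
\[
 H_e=\{[\rho]\in\mathcal X_e:\ell_\rho(c)>0\text{ for all }c\in\mathscr S\}.
\]
Bowditch asked whether $H_e$ is empty for $|e|<2g-2$
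\cite[Question~C]{Bowditch}. March\'e and Wolff, who resolved both
problems in genus two, showed that the conjecture amounts to
$\mu_e(H_e)=0$ \cite{MW}. Lin proved that the characters in $H_e$ are
holonomies of branched hyperbolic structures, which settles the case
$e=0$ \cite{Lin}. Building on this, Wan obtained the following result.
Our main purpose is to give it a short proof.

\begin{theorem}[{Wan \cite[Theorem~1.1]{Wan}}]\label{thm:ergodic}
If $g\ge3$ and $0<|e|\le g-1$, then $\mu_e(H_e)=0$, and the action of
$\Mod$ on $(\mathcal X_e,\mu_e)$ is ergodic.
\end{theorem}

\subsection{Short simple curves at every character}

Put $s(\rho)=\inf_{c\in\mathscr S}\ell_\rho(c)$. In the same range of
Euler numbers, Wan showed that $s$ vanishes almost everywhere for each
invariant Radon measure \cite[Theorem~1.2]{Wan}. We show that there are
no exceptional characters.

\begin{theorem}\label{thm:systole}
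If $g\ge3$ and $0<|e|\le g-1$, then $s(\rho)=0$ for every
$[\rho]\in\mathcal X_e$.
\end{theorem}

\subsection{The argument and its sources}

The branched structures with a given holonomy form a manifold that is
immersed in Teichm\"uller space with complex dimension $B=2g-2-|e|$.
For $B\ge g-1$, Looijenga's vanishing theorem provides an exact form
$d\beta$ on moduli space that is nonnegative, and generically positive,
on complex $B$-planes. One integrates $d\beta$ over each of these
manifolds and then over $H_e$, and shows that the result is zero. This
plan is Wan's. So are the ideas of dominating the integral by
Weil--Petersson volume and of truncating it according to the size of
$\ell_\rho(c)$. We replace the two steps that make up most of that proof.

First, Wan derives the volume bound from nonabelian Hodge theory and the
work of Collier, Toulisse and Wentworth on the joint moduli space of
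Higgs bundles \cite[\S4]{Wan}. In Section~\ref{sec:volume} it follows
from Riemann--Roch and the Schwarz lemma. The same calculation shows
that the manifolds above are complex.

Second, Wan extends a positive current to the Deligne--Mumford
compactification and proves that it annihilates the boundary classes.
This takes the Skoda--El Mir theorem, a $dd^c$ identity at each node,
Thom forms along the normalized boundary, and localization in Chow
groups \cite[\S5]{Wan}. In Section~\ref{sec:stokes} we use the
logarithmic de Rham complex to choose $\beta$ integrable, and integrate
by parts against one explicit cutoff function. That function has
bounded gradient, so the error tends to zero by dominated convergence.
The model for this step is Gaffney's Stokes theorem \cite{Gaffney},
applied to a foliation cycle in the sense of Ruelle and Sullivan
\cite{RS}.

Theorem~\ref{thm:systole} is proved in Section~\ref{sec:systole} by a
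variant of the maximum principle argument that Grushevsky and Krichever
\cite{GK} gave for Diaz's theorem \cite{Diaz}. That section is not
needed for Theorem~\ref{thm:ergodic}.

\section{Branch divisors and their holonomy}\label{sec:family}

As in \cite{Wan}, we take the next two results as given.

\begin{theorem}[{March\'e--Wolff \cite[Theorem~1.6]{MW}}]\label{thm:mw}
For $g\ge3$ and $|e|<2g-2$, the restriction of $\mu_e$ to
$\mathcal X_e\setminus H_e$ is ergodic under $\Mod$.
\end{theorem}

\begin{theorem}[{Lin \cite[Theorem~1.1]{Lin}}]\label{thm:lin}
If $\rho(c)$ is hyperbolic for all $c\in\mathscr S$, there is a
$\rho$-equivariant map $\widetilde S\to\mathbb H^2$ that near each point
is topologically equivalent to $z\mapsto z^k$ for some $k\ge1$.
\end{theorem}

Conjugation by a reflection of $\mathbb H^2$ changes the sign of $e$ and
respects lengths, Goldman measure and the action of $\Mod$. We therefore
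assume from now on that $1-g\le e<0$, and put
\[
 n=3g-3,\qquad B=2g-2+e\ge g-1,\qquad p=n-B=g-1-e .
\]
For $J$ in Teichm\"uller space $\mathcal T$, let $X_J$ be the marked
Riemann surface and $\ell_J(c)$ the length of $c$ in its hyperbolic
metric. Let $\mathcal P$ be the complex manifold of pairs $(J,D)$, where
$D$ is an effective divisor of degree $B$ on $X_J$. The projection
$\pi:\mathcal P\to\mathcal T$ is a proper submersion with connected
fibers $\operatorname{Sym}^B(X_J)$.

We recall the holonomy map on $\mathcal P$ in gauge-theoretic form
(compare \cite[\S\S10--11]{Hitchin}). Given $(J,D)$, write $X=X_J$ and
$W=T_X\otimes\mathcal O(D)$, a line bundle of degree $e$. The natural
map $T_X\to W$ is a holomorphic $W$-valued one-form $\theta$ with zero
divisor $D$. There is a unique Hermitian metric on $W$, written
$(v,w)\mapsto v\bar w$, whose Chern connection $\nabla$ satisfies
\begin{equation}\label{eq:structure}
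 d^\nabla\theta=0,\qquad R^\nabla=-\tfrac12\,\theta\wedge\bar\theta .
\end{equation}
Indeed, the first equation says that $\theta$ is holomorphic. If the
metric is $e^{2u}$ times a background metric, the second takes the form
$\Delta u=k_0+k_1e^{2u}$, with $\int k_0<0$, $k_1\ge0$ and
$k_1\not\equiv0$. Such an equation has a smooth solution
\cite[\S10]{KW}, unique by the maximum principle. The linearization
$\Delta-2k_1e^{2u}$ is invertible, so the solution depends smoothly on
$(J,D)$, also where points of $D$ collide.

Equations \eqref{eq:structure} are equivalent to the flatness of the
connection
\begin{equation}\label{eq:flat}
 (\phi,v)\longmapsto
 \bigl(d\phi+\re(\theta\bar v),\ \nabla v+\phi\,\theta\bigr)
\end{equation}
on $\mathbb R\oplus W$. This connection preserves the Lorentz form
$|v|^2-\phi^2$, so its holonomy $\rho$ lies in $\mathrm{SO}_0(2,1)=G$.
In the hyperboloid model, the section $(1,0)$ is a $\rho$-equivariant map
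$f:\widetilde X\to\mathbb H^2$ with $f^*T\mathbb H^2=W$ and $df=\theta$.
Thus $f$ is holomorphic and $\rho$ has Euler number $\deg W=e$. Setting
$F(J,D)=[\rho]$ gives a smooth $\Mod$-equivariant map
\[
 F:\mathcal P\longrightarrow\mathcal X_e .
\]
By the Schwarz lemma, $f$ is $1$-Lipschitz for the hyperbolic metric of
$X$. If $dA_J$ is the area form of that metric, it follows that
\begin{equation}\label{eq:schwarz}
 \tfrac i2\,\theta\wedge\bar\theta\le dA_J,
 \qquad \ell_\rho(c)\le\ell_J(c)\quad(c\in\mathscr S).
\end{equation}

Finally, we have
\begin{equation}\label{eq:image}
 H_e\subset F(\mathcal P).
\end{equation}
For let $[\rho]\in H_e$. The map $f$ of Theorem~\ref{thm:lin} is
holomorphic or antiholomorphic for some $J\in\mathcal T$. In the
holomorphic case $W=f^*T\mathbb H^2$ and $\theta=df$ satisfy
\eqref{eq:structure}, which forces the Euler number $\deg W$ to be
negative. By reflection, the antiholomorphic case would force it to be
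positive. So $f$ is holomorphic, the zero divisor $D$ of $df$ has degree
$2g-2+e=B$, and $F(J,D)=[\rho]$ by uniqueness of the metric.

\section{Goldman measure and Weil--Petersson volume}\label{sec:volume}

Write $\omega$ for the Weil--Petersson K\"ahler form and $\|\cdot\|$ for
the pointwise Weil--Petersson norm of a vector or a form. Thus
$\|\mu\|^2=\int|\mu|^2dA_J$ for a harmonic Beltrami differential $\mu$.
Forms on $\mathcal T$ and their pullbacks to $\mathcal P$ are denoted by
the same letter. Put $\Omega=F^*\omega_G$.

\begin{proposition}\label{prop:volume}
\leavevmode
\begin{enumerate}
\item The map $F$ is a submersion, and $d\pi$ sends $\ker dF$
isomorphically onto a complex subspace of dimension $B$.
\item The measure $m=|\Omega^n\wedge\omega^B|$ on $\mathcal P$ satisfies
$\pi_*m\le K\omega^n$ for a constant $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(J,D)$ with holonomy $\rho$. The tangent space
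$T_\rho\mathcal X_e=H^1(S;\mathfrak g_{\operatorname{Ad}\rho})$ consists of
the first-order flat deformations of \eqref{eq:flat} modulo gauge
\cite{Goldman1984}. Write a deformation as
$(\dot\nabla,\dot\theta)=(ia,\xi)$, with $a$ a real one-form and $\xi$ a
$W$-valued one-form. By \eqref{eq:structure}, the cocycle conditions are
\begin{equation}\label{eq:cocycle}
 d^\nabla\xi+ia\wedge\theta=0,\qquad da+\im(\xi\wedge\bar\theta)=0 .
\end{equation}
The coboundaries are the pairs
\begin{equation}\label{eq:coboundary}
 (a,\xi)=\bigl(d\varphi+\im(\theta\bar w),\ \nabla w-i\varphi\theta\bigr),
\end{equation}
where $\varphi$ is a real function and $w$ a section of $W$. Goldman's
form is the cup product for the trace form of
$\mathfrak g=\mathfrak{so}(2,1)$. Up to a constant factor, which we
ignore, it is
\[
 \omega_G\bigl((a_1,\xi_1),(a_2,\xi_2)\bigr)
 =\int_S\re(\xi_1\wedge\bar\xi_2)-a_1\wedge a_2 .
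\]

\emph{Step 1: a symplectic subspace.}
Let $\mathcal N\cong H^1(X,W)$ be the space of harmonic $W$-valued
$(0,1)$-forms, that is, those with $d^\nabla\eta=0$. Let $P$ be the
orthogonal projection of $(0,1)$-forms onto $\mathcal N$ for the product
$\langle\eta_1,\eta_2\rangle=\frac1{2i}\int\eta_1\wedge\bar\eta_2$. Since
$\deg W<0$, we have $H^0(X,W)=0$, and Riemann--Roch gives
$\dim_{\mathbb C}\mathcal N=p$. For $\eta\in\mathcal N$ the pair
$(0,\eta)$ satisfies \eqref{eq:cocycle}, because $\eta\wedge\bar\theta=0$
by type. For any cocycle $(a,\xi)$,
\[
 \omega_G\bigl((a,\xi),(0,\eta)\bigr)=-2\im\langle P\xi^{0,1},\eta\rangle .
\]
Hence $\mathcal N$ embeds in $T_\rho\mathcal X_e$ as a symplectic
subspace, with form $\sigma=-2\im\langle\cdot,\cdot\rangle$. (It is the
outermost part of the Deligne--Zucker Hodge decomposition \cite{Zucker},
though we do not use this.) Its symplectic complement $\mathcal N^\perp$
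has real dimension $2n-2p=2B$. The same formula shows that in the
splitting $T_\rho\mathcal X_e=\mathcal N\oplus\mathcal N^\perp$, the first
component of the class of $(a,\xi)$ is $P\xi^{0,1}$.

\emph{Step 2: the first component of $dF$.}
Take a path $(J_t,D_t)$ through $(J,D)$, and identify its surfaces and
Hermitian line bundles smoothly with those at $t=0$. Let $\mu_t$ be the
Beltrami coefficient of $J_t$ and $\mu$ its derivative at $t=0$. Locally
$\theta_t$ is a multiple of $dz+\mu_t\,d\bar z$, so $\xi^{0,1}=\mu\theta$.
The first component of $dF$ is therefore $\Lambda\circ d\pi$, where
\[
 \Lambda:T_J\mathcal T=H^1(X,T_X)\longrightarrow H^1(X,W)=\mathcal N,
 \qquad \Lambda[\mu]=P(\mu\theta),
\]
is induced by the sheaf map $\theta:T_X\to W$. The map $\Lambda$ is
complex linear. It is onto because the cokernel of $\theta$ has finite
support. Its norm is at most one, since for harmonic $\mu$
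inequality~\eqref{eq:schwarz} gives
\begin{equation}\label{eq:contraction}
 \langle\Lambda[\mu],\Lambda[\mu]\rangle
 \le\langle\mu\theta,\mu\theta\rangle
 =\int_S|\mu|^2\,\tfrac i2\,\theta\wedge\bar\theta\le\|\mu\|^2 .
\end{equation}

\emph{Step 3: $dF$ maps $\ker d\pi$ isomorphically onto
$\mathcal N^\perp$.}
The image lies in $\mathcal N^\perp$ by Step~2 and the dimensions agree,
so we need only prove injectivity. Take a path $(J,D_t)$, so that
$\xi^{0,1}=0$, and suppose its cocycle has the form
\eqref{eq:coboundary}. Then $\bar\partial w=0$, whence $w=0$ and
$\xi=-i\varphi\theta$. Thus $|\theta_t|^2$ has derivative zero at $t=0$.
Let $z$ be a coordinate centered at a point of multiplicity $k$ in $D$.
There
\[
 |\theta_t|^2=e^{2v_t}|Q_t(z)|^2|dz|^2,
\]
where $v_t$ is smooth in $(t,z)$ and $Q_t$ is the monic polynomial of
degree $k$ that defines $D_t$. Differentiating shows that
$\re(\dot Q/z^k)=-\dot v$ is bounded near $0$. As $\deg\dot Q<k$, this
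forces $\dot Q=0$. The coefficients of these polynomials are local
coordinates on $\operatorname{Sym}^B(X)$, so the path has zero velocity.

\emph{Step 4: conclusion.}
By Step~3, $d\pi$ and the second component of $dF$ together identify
$T_{(J,D)}\mathcal P$ with $T_J\mathcal T\oplus\mathcal N^\perp$. Under
this identification $dF=\Lambda\oplus\mathrm{id}$. So $dF$ is onto with
kernel $\ker\Lambda$, which proves (i).

Moreover $\Omega=\Lambda^*\sigma+\sigma'$, where $\sigma'$ is the
symplectic form of $\mathcal N^\perp$. Counting degrees gives
\[
 \Omega^n\wedge\omega^B
 =\binom nB\,\sigma'^B\wedge(\Lambda^*\sigma)^p\wedge\omega^B,
 \qquad
 \Omega^B\wedge\omega^n=\sigma'^B\wedge\omega^n .
\]
By \eqref{eq:contraction}, $m\le K_0|\Omega^B\wedge\omega^n|$ with $K_0$
independent of $(J,D)$. By Step~3 the form $\Omega^B$ vanishes nowhere on
the connected manifold $\pi^{-1}(J)$. Therefore
\[
 \pi_*m\le K_0\,\Bigl|\int_{\pi^{-1}(J)}\Omega^B\Bigr|\;\omega^n .
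\]
The fibers of $\pi$ are homologous compact cycles and $\Omega$ is
closed, so the integral does not depend on $J$. This proves (ii).
\end{proof}

\section{Integration by parts on moduli space}\label{sec:stokes}

\subsection{An integrable primitive}

We regard $\mathcal M_g=\mathcal T/\Mod$ and its Deligne--Mumford
compactification $\overline{\mathcal M}_g$ as orbifolds. The latter is
covered by finitely many holomorphic charts
$(q_1,\dots,q_k,y_1,\dots,y_{n-k})$ in which the boundary is
$\{q_1\cdots q_k=0\}$ and $L_j=-\log|q_j|>1$. We use three classical
facts.

\begin{enumerate}[label=\textup{(\alph*)}]
\item The tautological class $\kappa_1$ on $\mathcal M_g$ is the
restriction of the class $12\lambda-\delta$, which is ample on the
coarse space of $\overline{\mathcal M}_g$ \cite[Theorem~1.3]{CH}. For
$j\ge g-1$ one has $\kappa_1^j=0$ in $H^{2j}(\mathcal M_g;\mathbb Q)$
\cite{Looijenga}.

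\item The charts can be chosen so that on each of them the
Weil--Petersson metric is bounded above and below by positive multiples
of
\[
 |dy|^2+\sum_j L_j^{-3}\,|dq_j/q_j|^2
\]
\cite[Theorem~1]{Masur}; see also \cite[Corollary~4]{Wolpert2003}.

\item Call a form on the complement of a normal crossing divisor
\emph{logarithmic} if it lies locally in the algebra generated by the
$dq_j/q_j$ and the forms that are smooth across the divisor. The
inclusion of the logarithmic forms in the complex-valued de Rham complex
of the complement induces an isomorphism on cohomology
\cite[Proposition~3.1.8]{Deligne}, \cite[\S8.2]{Voisin}.
\end{enumerate}
Fact (c) comes from a quasi-isomorphism between complexes of fine
sheaves. Taking invariants under a finite group is exact, so it holds
for orbifolds too.

\begin{lemma}\label{lem:primitive}
On $\mathcal M_g$ there are a smooth semipositive $(1,1)$-form $\alpha$,
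positive definite almost everywhere, and a smooth real form $\beta$ such
that
\[
 \alpha^B=d\beta,\qquad \int_{\mathcal M_g}\|\beta\|\,\omega^n<\infty .
\]
\end{lemma}

\begin{proof}
Embed the coarse space of $\overline{\mathcal M}_g$ in projective space
by a multiple of the ample class in (a), and let $\alpha$ be the
pullback of the Fubini--Study form. It is smooth on the orbifold
$\overline{\mathcal M}_g$. It is positive definite almost everywhere,
since a holomorphic map with discrete fibers is an immersion outside a
proper analytic subset.

As $B\ge g-1$, fact (a) shows that $\alpha^B$ is exact on $\mathcal M_g$.
By (c) it has a logarithmic primitive; let $\beta$ be the real part of
this primitive. By (b), forms that are smooth across the boundary have
bounded norm, and $\|dq_j/q_j\|=O(L_j^{3/2})$. Hence
$\|\beta\|=O(\prod_jL_j^{3/2})$. Also by (b), $\omega^n$ is comparable to
$\prod_jL_j^{-3}\,dL_j\,d\arg q_j$ times Lebesgue measure in $y$. The
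lemma follows because $\int_1^\infty L^{-3/2}\,dL<\infty$.
\end{proof}

\subsection{A cutoff depending on the holonomy}

Fix a smooth function $\psi:\mathbb R\to[0,1]$ equal to $0$ on
$(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For
$0<\varepsilon<\frac12$ define, on $\mathcal T\times\mathcal X_e$,
\[
 \chi_\varepsilon(J,\rho)=\mathbf 1_{H_e}(\rho)
 \prod_{c\in\mathscr S:\ \ell_\rho(c)<\varepsilon}\psi\bigl(\ell_J(c)\bigr).
\]
As $J$ ranges over a compact set, only finitely many curves ever have
$\ell_J(c)\le1$. So $\chi_\varepsilon$ is a $\Mod$-invariant Borel
function that is smooth in $J$. Write $d_J\chi_\varepsilon$ for its
differential in $J$. The parameter $\varepsilon$ decides which factors
occur but does not rescale them, and this keeps the gradient bounded.

\begin{lemma}\label{lem:cutoff}
\leavevmode
\begin{enumerate}
\item $\|d_J\chi_\varepsilon\|\le C$, with $C$ independent of $J$, $\rho$
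and $\varepsilon$.
\item For fixed $(J,\rho)$ and all small $\varepsilon$, one has
$\chi_\varepsilon=\mathbf 1_{H_e}(\rho)$ and $d_J\chi_\varepsilon=0$ at
$(J,\rho)$.
\item If $[\rho]=F(J,D)$ and $\ell_J(c)<\varepsilon$ for some
$c\in\mathscr S$, then $\chi_\varepsilon$ and $d_J\chi_\varepsilon$ vanish
at $(J,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the collar lemma, at most $3g-3$ curves have $\ell_J(c)\le1$. The
length function $\ell$ of a simple curve satisfies
$\|d\ell\|^2=\frac2\pi\ell+O(\ell^4)$, uniformly for $\ell\le1$
\cite[\S1.2]{Wolpert2008}. This gives (i). Part (ii) is trivial if
$[\rho]\notin H_e$. Otherwise it holds once $\varepsilon<\ell_\rho(c)$ for
each of the finitely many curves with $\ell_J(c)\le1$. In (iii),
inequality~\eqref{eq:schwarz} gives $\ell_\rho(c)<\varepsilon$. The
product thus contains the factor for $c$, which vanishes near $J$.
\end{proof}

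\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
The form $\Omega^n$ is the pullback of a volume form by the submersion
$F$. Its product with a $2B$-form $\gamma$ therefore depends only on the
restriction of $\gamma$ to $\ker dF$. By
Proposition~\ref{prop:volume}(i), $\ker dF$ is identified with a complex
$B$-plane in $T_J\mathcal T$, whose Riemannian volume form is
$\omega^B/B!$. Hence $\Omega^n\wedge\omega^B$ is an invariant volume
form, and we use it to orient $\mathcal P$. For the same reason,
\begin{equation}\label{eq:pointwise}
 \Omega^n\wedge\alpha^B>0\ \text{ almost everywhere},\qquad
 |\Omega^n\wedge\gamma|\le\|\gamma\|\,|\Omega^n\wedge\omega^B|
\end{equation}
for every $2B$-covector $\gamma$ on $T_J\mathcal T$.

Let $Y$ be the quotient of $\mathcal P$ by a torsion-free subgroup of
finite index in $\Mod$. Evaluate $\chi_\varepsilon$ and
$d_J\chi_\varepsilon$ at $(J,F(J,D))$; they then descend to $Y$. They
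vanish outside a compact set $Y_\varepsilon$, by
Lemma~\ref{lem:cutoff}(iii), Mumford's compactness theorem
\cite{Mumford} and the properness of $\pi$. We claim that
\begin{equation}\label{eq:stokes}
 \int_Y\chi_\varepsilon\,\Omega^n\wedge\alpha^B
 =-\int_Y\Omega^n\wedge d_J\chi_\varepsilon\wedge\beta .
\end{equation}
Choose finitely many smooth functions $\phi_i$ with sum $1$ near
$Y_\varepsilon$, each compactly supported in a chart $U\times V$ lifted to
$\mathcal P$, in which $F$ is the projection to $U$. On each slice
$\{\rho\}\times V$ the form $\phi_i\chi_\varepsilon\beta$ is smooth with
compact support, so its differential along the slice has integral zero.
Integrating over $U$ against $\omega_G^n$ and summing over $i$ gives
\eqref{eq:stokes}.

Let $\varepsilon\downarrow0$. By \eqref{eq:pointwise} and
Lemma~\ref{lem:cutoff}(i), the integrand on the right of
\eqref{eq:stokes} is dominated by a fixed multiple of $\|\beta\|\,m$.
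This has finite integral over $Y$ by Proposition~\ref{prop:volume}(ii)
and Lemma~\ref{lem:primitive}. The integrand tends to zero pointwise by
Lemma~\ref{lem:cutoff}(ii), so the right side tends to zero. On the
left, $\chi_\varepsilon$ increases to $\mathbf 1_{H_e}\circ F$. Thus
\[
 \int_Y(\mathbf 1_{H_e}\circ F)\,\Omega^n\wedge\alpha^B=0,
\]
and $F^{-1}(H_e)$ is a null set by \eqref{eq:pointwise}. Since $F$ is a
submersion, Fubini's theorem shows that $H_e\cap F(\mathcal P)$ is null.
By \eqref{eq:image} this set is all of $H_e$. Ergodicity now follows
from Theorem~\ref{thm:mw}.
\end{proof}

\section{The simple systole of an individual character}\label{sec:systole}

Diaz showed that a compact subvariety of $\mathcal M_g$ has dimension at
most $g-2$ \cite{Diaz}. We need the same bound for compact sets that are
only unions of complex manifolds. Following Grushevsky and Krichever
\cite[\S4]{GK}, we add two marked points and apply the maximum principle
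along a leaf of their foliation, given by \eqref{eq:leaf} below. A single
function built from the prime form takes the place of their induction on
critical values.

\begin{proposition}\label{prop:diaz}
Let $Z\subset\mathcal T$ be a nonempty closed invariant set with compact
image in $\mathcal M_g$. Suppose each point of $Z$ lies on a local
complex submanifold of dimension $d$ contained in $Z$. Then $d\le g-2$.
\end{proposition}

\begin{proof}
Let $\mathcal C^2$ be the manifold of triples $(J,a,b)$ with
$a,b\in X_J$. The marking gives a symplectic homology basis. Let $v$ be
the vector of normalized holomorphic differentials, $\tau$ the period
matrix, and $z=\int_a^bv\in\mathbb C^g$. Let $E(a,b)$ be the prime form
\cite[Chapter~II]{Fay}. It is a multivalued differential of weight
$-\frac12$ in each point, holomorphic in $(J,a,b)$, nonzero for
$a\ne b$, and asymptotic to $b-a$ in a local coordinate as $b\to a$. Up
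to sign, it is symmetric, it is unchanged when $b$ goes around an
$A$-cycle, and it is multiplied by $\exp(-\pi i\tau_{jj}-2\pi iz_j)$ when
$b$ goes around the $j$th $B$-cycle. Writing the hyperbolic metric as
$\varrho\,|d\zeta|$ in holomorphic fiber coordinates, put
\[
 r(J,a,b)=\log|E(a,b)|^2+\log\varrho(a)+\log\varrho(b)
          -2\pi\,(\im z)^{T}(\im\tau)^{-1}\im z .
\]
The properties just listed make $e^r$ a single-valued continuous function
on $\mathcal C^2$ that vanishes exactly where $a=b$.

The function $r$ does not depend on the marking. Indeed, for fixed $J$
and $a\ne b$, the function $h(x)=r(J,x,a)-r(J,x,b)$ is harmonic on
$X_J\setminus\{a,b\}$, and
\[
 h(x)=\begin{cases}
 \phantom{-}2\log\operatorname{dist}(x,a)-r(J,a,b)+o(1)&\text{as }x\to a,\\
 -2\log\operatorname{dist}(x,b)+r(J,a,b)+o(1)&\text{as }x\to b.
 \end{cases}
\]
A harmonic function with these logarithmic singularities is unique up to
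an additive constant. The difference $2r(J,a,b)$ of its two constant
terms is thus determined by the hyperbolic surface and the two points.

It follows that $r$ attains its maximum over $Z$, at some
$(J_0,a_0,b_0)$ with $a_0\ne b_0$. Choose $x_0,y_0\in\mathbb R^g$ so that
the $g$ holomorphic equations
\begin{equation}\label{eq:leaf}
 z=x_0+\tau y_0
\end{equation}
hold at this point. The triples over the given submanifold through $J_0$
form a manifold of dimension $d+2$. If $d\ge g-1$, then \eqref{eq:leaf}
cuts out in it an analytic germ of positive dimension. This germ
contains a nonconstant holomorphic disk centered at $(J_0,a_0,b_0)$.

On the disk, $\log|E|^2$ is harmonic. So is the last term of $r$, which
by \eqref{eq:leaf} equals $-2\pi\im(y_0^T\tau y_0)$. By Wolpert's theorem
\cite[\S5]{Wolpert1986}, the hyperbolic metric on the vertical tangent
bundle of the universal curve has negative curvature form; that is,
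$\log\varrho$ is strictly plurisubharmonic in $(J,\zeta)$. Hence $r$ is
subharmonic on the disk, with positive Laplacian wherever the disk is
immersed. Such a function cannot have a maximum at the center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systole}]
Suppose that $A=\{s\ge t\}\subset\mathcal X_e$ is nonempty for some
$t>0$. It is invariant, and it is closed because each $\ell_\rho(c)$ is
continuous in $\rho$. Since $\pi$ is proper, $Z=\pi(F^{-1}(A))$ is closed
and invariant. It is nonempty by \eqref{eq:image}. By
\eqref{eq:schwarz}, every $J\in Z$ has $\ell_J(c)\ge t$ for all
$c\in\mathscr S$, so $Z$ has compact image in $\mathcal M_g$
\cite{Mumford}. By Proposition~\ref{prop:volume}(i), $\pi$ immerses each
fiber of $F$ with complex tangent spaces, hence locally onto a complex
submanifold of dimension $B$. Proposition~\ref{prop:diaz} gives
$B\le g-2$, whereas $B\ge g-1$.
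\end{proof}

\end{document}
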